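\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tw}{^{G,\mu}}
\newcommand{\ttau}{\tilde{\tau}}

\begin{document}
\title[Twists of Sklyanin algebras via local generators]{Cocycle twists of 4-dimensional Sklyanin algebras via local generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a 4-dimensional Sklyanin algebra and $B$ its elliptic factor ring. Davies proved that the cocycle twist $B\tw$ by the Klein four-group is the twisted ring of a sheaf of orders over an elliptic curve. We give a short proof by exhibiting two-sided local generators for the lattices involved. It needs neither the theory of maximal orders nor descent, and the associated automorphism may have any order. We also give short proofs that $A\tw$ has exactly 20 point modules and an elliptic family of fat point modules, and that $B\tw$ has no point modules.
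\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}
Artin and Stafford \cite{AS} showed that noncommutative projective curves are governed by twisted rings, which are built from a sheaf of orders on a commutative curve, an automorphism and an invertible lattice. A natural example comes from a 4-dimensional Sklyanin algebra $A$. This algebra has a factor ring $B=B(E,\calL,\sigma)$, the twisted homogeneous coordinate ring of an elliptic curve. The Klein four-group $G$ acts on $A$, on $B$ and on $2\times 2$ matrices, and following Odesski{\u\i} \cite{O} one forms the invariant rings
\[
A\tw=M_2(A)^G,\qquad B\tw=M_2(B)^G .
\]
Davies \cite{Dthesis,D} identified them as cocycle twists. Assuming that $\sigma$ has infinite order, he proved the two theorems below, the second being the main theorem of \cite{D}. We give simpler proofs of both, with no assumption on the order of $\sigma$.

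\begin{theorem}[Theorem \ref{thm: points}, Corollary \ref{cor: nopoints}, Proposition \ref{prop: fat}]\label{thm: intromodules}
Up to isomorphism $A\tw$ has exactly 20 point modules, and $B\tw$ has none. Both rings have a family of fat point modules of multiplicity 2 parameterised by $E^G:=E/G$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm: main}]\label{thm: intromain}
Let $r\colon E\to E^G$ be the quotient map. Then $B\tw$ is the twisted ring over the elliptic curve $E^G$ defined by the sheaf of orders $\calE=M_2(r_*\calO_E)^G$, the invertible lattice $\calB_1=M_2(r_*\calL)^G$ and the automorphism induced by $\sigma$.
\end{theorem}

The content of Theorem \ref{thm: intromain} is that $\calB_1$ is invertible and that taking invariants commutes with multiplying lattices. In \cite[\S 5.2]{D} the sections of $\calE$ are shown to be prime, by the theory of X-outer actions, and hereditary, by homological results on twists. The infinite order of $\sigma$ then excludes idempotent ideals. This makes $\calE$ a sheaf of Dedekind prime rings, from which invertibility is deduced, and the graded pieces are matched using generation in degree 1.

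We replace all of this by one observation. The sheaf $\calL$ is generated locally by the coordinates, which are eigenvectors for $G$. An eigenvector $f$ twists to $\hat f=fu$, where $u$ is a constant \emph{invertible} matrix. Hence, locally,
\[
\calB_1=\hat f\calE=\calE\hat f .
\]
Invertibility can be read off from this equation, and products of lattices are computed by multiplying their generators.

The closest work besides \cite{D} is that of Chirvasitu and Smith \cite{CS}, who allow $\sigma$ to have any order. They use a sheaf of Azumaya algebras on $E/G$ to show that the category of tails of $B\tw$ is equivalent to that of sheaves on $E/G$, and they refer to Davies for the description as a twisted ring. Our key step, Lemma \ref{lem: generator}, can be viewed as an explicit substitute for Galois descent along $r$. Theorem \ref{thm: intromodules} is also proved in \cite[\S\S 8--9]{CS}, where the 20 points are found by studying the rank of a $6\times 4$ matrix of linear forms. Davies's count instead relies on the classification of fat points of $A$ in \cite{SSt}. Ours needs neither: multiplying the relations in pairs shows at once that the successor of a point is obtained from it by changing signs.

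The sheaves $\calE$ and $\calB_1$, the list of points and the construction of the fat points are all taken from \cite{D}, and the quaternionic choice of generators from \cite{CS}. What is offered here is the proofs. Beyond standard facts on curves, they use only the description of $B$ by Smith and Stafford \cite{SS}.

\subsection{Contents}
The algebras and their twists are set up in \S\ref{sec: background}. Theorem \ref{thm: intromodules} is proved in \S\ref{sec: modules} and Theorem \ref{thm: intromain} in \S\ref{sec: factor}. These two sections are independent of each other.

\subsection{Notation}
The field $k$ is algebraically closed of characteristic not 2, and $\iota\in k$ satisfies $\iota^2=-1$. Modules are graded right modules, and isomorphisms between them preserve degree. We write $[x,y]=xy-yx$ and $[x,y]_+=xy+yx$. The indices $a,b,c$ lie in $\{0,1,2,3\}$, while $(i,j,l)$ always denotes a cyclic permutation of $(1,2,3)$. The coordinates on $\PP^3$ are $X_0,\dots,X_3$, and $e_0,\dots,e_3$ are the coordinate points.

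\section{Background}\label{sec: background}

\subsection{Sklyanin algebras}
Fix scalars $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$ with
\begin{equation}\label{eq: params}
\alpha+\beta+\gamma+\alpha\beta\gamma=0,\qquad \alpha,\beta,\gamma\notin\{0,\pm1\}.
\end{equation}
The \emph{Sklyanin algebra} $A$ has generators $x_0,\dots,x_3$ of degree 1 and six relations
\begin{equation}\label{eq: sklyanin}
[x_0,x_i]=\alpha_i[x_j,x_l]_+,\qquad [x_0,x_i]_+=[x_j,x_l].
\end{equation}
Let $B=A/(\Omega_1,\Omega_2)$, where
\[
\Omega_1=-x_0^2+x_1^2+x_2^2+x_3^2,\qquad
\Omega_2=x_1^2+\tfrac{1+\alpha}{1-\beta}\,x_2^2+\tfrac{1-\alpha}{1+\gamma}\,x_3^2 .
\]

We recall the description of $B$ from \cite[Proposition 2.5, Corollaries 2.8 and 3.9]{SS}. The equations
\begin{equation}\label{eq: curve}
X_0^2+X_1^2+X_2^2+X_3^2=0,\qquad (1+\beta\gamma)X_1^2+(1+\gamma)X_2^2+(1-\beta)X_3^2=0
\end{equation}
define a smooth elliptic curve $E\subset\PP^3$. There is a translation $\sigma$ of $E$ such that $x_a\mapsto X_a$ identifies $B$ with the twisted homogeneous coordinate ring $B(E,\calL,\sigma)$ of \cite{AV}, where $\calL=\calO_E(1)$.

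Concretely, put $K=k(E)$ and $t_a=X_a/X_0$, and regard $\calL$ as the subsheaf $\sum_a t_a\calO_E$ of the constant sheaf $K$. Write $f^\sigma=f\circ\sigma$ and $\calL_n=\calL\calL^\sigma\cdots\calL^{\sigma^{n-1}}\subset K$, with $\calL_0=\calO_E$. Then
\begin{equation}\label{eq: B}
B=\bigoplus_{n\geq0}H^0(E,\calL_n)z^n\subset K[z,z^{-1};\sigma],\qquad zf=f^\sigma z,\qquad x_a=t_az .
\end{equation}

\subsection{The group action}
Let $G=\{g_0=e,g_1,g_2,g_3\}$ be the Klein four-group. Let $\chi_0$ be its trivial character and $\chi_i$ the character with kernel $\{e,g_i\}$. Then $G$ acts on $A$ and $B$ by $x_a^g=\chi_a(g)x_a$. It acts on $\PP^3$ and $E$ by $(p^g)_a=\chi_a(g)p_a$.

\begin{lemma}\label{lem: curve}
\begin{itemize}
\item[(i)] At most one coordinate vanishes at any point of $E$.
\item[(ii)] $G$ acts freely on $E$ by translations. In particular it commutes with $\sigma$, the quotient $E^G=E/G$ is an elliptic curve, and $\sigma$ induces a translation $\tau$ of $E^G$.
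\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq: curve}, it suffices that $0$, $1+\beta\gamma$, $1+\gamma$ and $1-\beta$ be distinct. This is immediate from \eqref{eq: params} once we know that $1+\beta\gamma$ and $\beta+\gamma$ are non-zero. They can only vanish together, since $\alpha(1+\beta\gamma)=-(\beta+\gamma)$, and that would give $\beta^2=1$.

(ii) A point of $\PP^3$ fixed by $g\neq e$ has two zero coordinates, so $g$ has no fixed point on $E$. Write $g$ as a group automorphism $h$ of $E$ followed by a translation. If $h\neq 1$ then $h-1$ is surjective and $g$ has a fixed point. Hence $h=1$.
\end{proof}

The action of $G$ on $K$ therefore extends to $K[z,z^{-1};\sigma]$, with $z^g=z$. Since $t_a^g=\chi_a(g)t_a$, the inclusion \eqref{eq: B} is $G$-equivariant.

\subsection{Twisting by the Klein four-group}
The matrices
\[
u_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
u_1=\begin{pmatrix}\iota&0\\0&-\iota\end{pmatrix},\quad
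u_2=\begin{pmatrix}0&\iota\\\iota&0\end{pmatrix},\quad
u_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
form a basis of $M_2(k)$ and satisfy $u_i^2=-1$ and $u_ju_l=u_i=-u_lu_j$. Let $g_b$ act on $M_2(k)$ as conjugation by $u_b$, so that $u_a^g=\chi_a(g)u_a$. For a representation $V$ of $G$ with eigenspaces $V^{\chi_a}$, let $G$ act diagonally on $M_2(V)=V\otimes M_2(k)$ and put
\begin{equation}\label{eq: twist}
V\tw:=M_2(V)^G=\bigoplus_a V^{\chi_a}u_a .
\end{equation}
For an eigenvector $f\in V^{\chi_a}$ write $\hat f:=fu_a\in V\tw$. If $G$ acts on an algebra $V$ by automorphisms, then $V\tw$ is an algebra, and eigenvectors satisfy
\begin{equation}\label{eq: hat}
\hat f\,\hat h=\pm\widehat{fh}.
\end{equation}
This algebra is the twist of $V$ by the cocycle $\mu(g_1^pg_2^q,g_1^rg_2^s)=(-1)^{ps}$, in the matrix form used in \cite{D}.

Put $y_a=\hat x_a$. (The generators $v_a$ of \cite{D} are given by $y_0=v_0$, $y_1=\iota v_1$, $y_2=\iota v_2$, $y_3=v_3$.) By \eqref{eq: hat}, the twist of the free algebra on the $x_a$ is free on the $y_a$, and an ideal generated by eigenvectors $f$ twists to the ideal generated by the $\hat f$. The functor \eqref{eq: twist} is exact. So \eqref{eq: sklyanin} gives the defining relations
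\begin{equation}\label{eq: relations}
[y_0,y_i]=\alpha_i[y_j,y_l],\qquad [y_0,y_i]_+=[y_j,y_l]_+
\end{equation}
of $A\tw$, and $B\tw$ is a factor ring of $A\tw$ in which $\sum_a y_a^2=-\hat\Omega_1=0$.

\section{Modules over the twists}\label{sec: modules}
A \emph{fat point module of multiplicity $m$} is a module that is generated in degree 0, has Hilbert series $m/(1-t)$, and whose non-zero graded submodules all have finite codimension. When $m=1$ it is a \emph{point module}.

\subsection{Point modules}
Let $\Gamma_2\subset\PP^3\times\PP^3$ be the set of pairs $(p,q)$ at which the relations \eqref{eq: relations} vanish, that is,
\begin{equation}\label{eq: multilinear}
p_0q_i+p_iq_0=p_jq_l+p_lq_j,\qquad p_0q_i-p_iq_0=\alpha_i(p_jq_l-p_lq_j).
\end{equation}
A point module over $A\tw$ has a homogeneous basis $m_0,m_1,\dots$ with $m_ny_a=p^{(n)}_am_{n+1}$. Thus isomorphism classes of point modules correspond to sequences of points $p^{(n)}\in\PP^3$ with $(p^{(n)},p^{(n+1)})\in\Gamma_2$ for all $n\geq0$.

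\begin{theorem}\label{thm: points}
The set $\Gamma_2$ is the graph of an involution of a set $\Gamma\subset\PP^3$ of 20 points. Consequently $A\tw$ has exactly 20 point modules up to isomorphism.
\end{theorem}

The following lemma does most of the work.

\begin{lemma}\label{lem: signs}
Let $(p,q)\in\Gamma_2$. Either $p=q=e_a$ for some $a$, or no coordinate of $p$ vanishes and $q=p^g$ for some $g\in G$.
\end{lemma}
\begin{proof}
Put
\[
s_i=p_jq_l+p_lq_j,\qquad w_i=p_jq_l-p_lq_j,\qquad d_i=p_0p_iq_jq_l-q_0q_ip_jp_l .
\]
Multiply the first equation of \eqref{eq: multilinear} by $w_i$ and the second by $s_i$. Expanding the left-hand sides gives
\[
d_j-d_l=s_iw_i,\qquad d_j+d_l=\alpha_is_iw_i .
\]
Hence $d_l=\frac{\alpha_i-1}{\alpha_i+1}\,d_j$. The equation in \eqref{eq: params} says that $\prod_i\frac{\alpha_i-1}{\alpha_i+1}=-1$, so going once round the cycle gives $d_j=-d_j$. Therefore $d_i=0$ and $s_iw_i=0$ for all $i$.

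The four products $p_0q_i$, $p_iq_0$, $p_jq_l$, $p_lq_j$ equal $\frac12(s_i\pm\alpha_iw_i)$ and $\frac12(s_i\pm w_i)$. As $s_iw_i=0$, they are either all zero or all non-zero. If they are zero for every $i$, then $p_aq_b=0$ whenever $a\neq b$, so $p=q$ is a coordinate point. Otherwise no coordinate of $p$ or $q$ vanishes. Scale so that $p_0=q_0=1$ and put $\rho_i=q_i/p_i$. Then $d_i=0$ reads $\rho_i=\rho_j\rho_l$. These three equations force $\rho_i=\pm1$ and $\rho_1\rho_2\rho_3=1$, which means that $q=p^g$ for some $g$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: points}}]
The four pairs $(e_a,e_a)$ satisfy \eqref{eq: multilinear}. By Lemma \ref{lem: signs}, any other solution has the form $(p,p^g)$ with $p=(1,p_1,p_2,p_3)$ and $p_1p_2p_3\neq0$. For such a pair and each $i$, one of the equations \eqref{eq: multilinear} is trivial and the other becomes
\begin{equation}\label{eq: binomial}
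p_i=c_ip_jp_l,\qquad\text{where}\qquad
\begin{array}{c|cccc}
g& e&g_1&g_2&g_3\\ \hline
c_1&1&-1&\alpha&-\alpha\\
c_2&1&-\beta&-1&\beta\\
c_3&1&\gamma&-\gamma&-1
\end{array}
\end{equation}
Substituting $p_1=c_1p_2p_3$ into the other two equations turns them into $p_2^2=1/(c_1c_3)$ and $p_3^2=1/(c_1c_2)$. So each $g$ gives exactly four points $p$, and they form a $G$-orbit. These four orbits are disjoint, because $c_1=p_1/(p_2p_3)$ takes a different value on each.

Let $\Gamma$ consist of these 16 points and the $e_a$. Then $\Gamma_2$ is the graph of the involution that fixes each $e_a$ and acts as $g$ on the orbit belonging to $g$. A sequence defining a point module is therefore determined by its first term, which may be any point of $\Gamma$.
\end{proof}

\begin{rem}
The scheme defined by \eqref{eq: multilinear} is reduced. Indeed, a finite intersection of six divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$ has length $\binom63=20$. For this count, which goes back to Van den Bergh, see \cite[\S 3]{CS2}, where systems like \eqref{eq: binomial} also appear.
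\end{rem}

\begin{corollary}\label{cor: nopoints}
There are no point modules over $B\tw$.
\end{corollary}
\begin{proof}
Since $\sum_ay_a^2=0$ in $B\tw$, a point module would give $(p,q)\in\Gamma_2$ with $\sum_ap_aq_a=0$. This sum is $1$ at $(e_a,e_a)$. At the other pairs $p_i^2=1/(c_jc_l)$, so the sum is $4$ when $g=e$. When $g=g_i$ we have $(c_i,c_j,c_l)=(-1,-\alpha_j,\alpha_l)$, and the sum is
\[
1+p_i^2-p_j^2-p_l^2=(1-\alpha_j^{-1})(1+\alpha_l^{-1})\neq0 .\qedhere
\]
\end{proof}

\subsection{Fat point modules}
For $p\in E$, choose a coordinate vector $p^{(n)}$ for each point $\sigma^n(p)$. By \eqref{eq: B}, the rule $m_nx_a=p^{(n)}_am_{n+1}$ defines a point module $M_p$ over $B$. Let $F_p$ be the $M_2(B)$-module $M_p\oplus M_p$, restricted to $B\tw$. Each graded piece of $F_p$ is the row space $k^2$, and $y_a$ acts in degree $n$ by $v\mapsto p^{(n)}_avu_a$.

\begin{proposition}\label{prop: fat}
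Each $F_p$ is a fat point module of multiplicity 2 over $B\tw$, and hence over $A\tw$. Moreover, $F_p\cong F_q$ if and only if $p$ and $q$ lie in the same $G$-orbit.
\end{proposition}
\begin{proof}
Let $0\neq v\in(F_p)_n$. By Lemma \ref{lem: curve}(i), three coordinates of $p^{(n)}$ are non-zero, say those indexed by $a,b,c$. The invertible matrices $u_bu_a^{-1}$ and $u_cu_a^{-1}$ anticommute, so $v$ is not an eigenvector of both. Hence $vy_a$, $vy_b$, $vy_c$ span $(F_p)_{n+1}$. This proves the first claim.

If $g=g_b$, then $v\mapsto vu_b$ is an isomorphism $F_p\to F_{p^g}$, because $G$ commutes with $\sigma$ and $u_au_b=\chi_a(g)u_bu_a$. Conversely, let an isomorphism $F_p\to F_q$ be given in degrees 0 and 1 by matrices $h_0$ and $h_1$. Then $p_bu_bh_1=q_bh_0u_b$ for all $b$. Choose $a$ with $p_a\neq0$. Then $q_a\neq0$, and eliminating $h_1$ gives
\[
(p_b/p_a)\,u_bu_a^{-1}=(q_b/q_a)\,h_0u_bu_a^{-1}h_0^{-1}\qquad\text{for all }b .
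\]
As $p_b\neq0$ for at least two indices $b\neq a$, conjugation by $h_0$ multiplies two of $u_1,u_2,u_3$ by scalars. These scalars are $\pm1$, since $u_i^2=-1$. The two matrices generate $M_2(k)$, and $G$ realises all four choices of sign. So conjugation by $h_0$ is the action of some $g\in G$, and the displayed equation says that $q=p^g$.
\end{proof}

\section{The twist of the factor ring}\label{sec: factor}

\subsection{Twisted rings}
We use the following terminology from \cite{AS}. Let $Y$ be a projective curve and $T$ a central simple $k(Y)$-algebra. A \emph{lattice} is a coherent $\calO_Y$-subsheaf of the constant sheaf $T$ that spans $T$ over $k(Y)$. A lattice that is a sheaf of subrings is a \emph{sheaf of orders}. The \emph{left order} of a lattice $\calF$ is the sheaf of elements $\theta$ with $\theta\calF\subseteq\calF$, and the \emph{right order} is defined symmetrically. A lattice is \emph{invertible} if it is locally free of rank 1 over its left order.

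Let $\ttau$ be an automorphism of $T$ extending the action on $k(Y)$ of an automorphism $\tau$ of $Y$. It acts on lattices by $\calF^{\ttau}(U)=\calF(\tau U)^{\ttau}$. Given an invertible lattice $\calB_1$ with left order $\calE$ and right order $\calE^{\ttau}$, put
\[
\calB_0=\calE,\qquad \calB_n=\calB_1\calB_1^{\ttau}\cdots\calB_1^{\ttau^{n-1}} .
\]
The products are taken in $T$; by invertibility they agree with the tensor products over the intermediate orders. The associated \emph{twisted ring} is
\[
B(\calE,\calB_1,\ttau)=\bigoplus_{n\geq0}H^0(Y,\calB_n)z^n\subset T[z,z^{-1};\ttau].
\]

\subsection{The geometric description}
From now on $T=M_2(K)^G$. The entrywise action of $\sigma$ on $M_2(K)$ commutes with $G$, so it restricts to an automorphism $\ttau$ of $T$. Here is the main theorem in full.

\begin{theorem}\label{thm: main}
As graded subalgebras of $T[z,z^{-1};\ttau]$,
\[
B\tw=B(\calE,\calB_1,\ttau)=\bigoplus_{n\geq0}H^0(E^G,\calB_n)z^n ,
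\]
where
\begin{itemize}
\item[(i)] $E^G=E/G$ is an elliptic curve, with quotient map $r\colon E\to E^G$ and automorphism $\tau$ induced by $\sigma$;
\item[(ii)] $\calE=M_2(r_*\calO_E)^G$ is a sheaf of $\calO_{E^G}$-orders in the central simple $k(E^G)$-algebra $T$, with $\calE^{\ttau}=\calE$, and $\ttau$ acts on $k(E^G)$ as $\tau$;
\item[(iii)] $\calB_1=M_2(r_*\calL)^G$ is an invertible lattice in $T$ whose left and right orders are both $\calE$.
\end{itemize}
\end{theorem}

We need two lemmas, one for the order and one for the lattices.

\begin{lemma}\label{lem: order}
The ring $T$ is a quaternion algebra over $k(E^G)$, and $\calE$ is a sheaf of orders in $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: curve}(i), $E^G$ is covered by open sets $U$ such that three coordinates $X_a,X_b,X_c$ have no zeros on $r^{-1}(U)$. Put $f=X_b/X_a$ and $h=X_c/X_a$. Let $R$ be either $K$ or $\calO_E(r^{-1}U')$ for a non-empty open $U'\subseteq U$. Then $1,f,h,fh$ are units of $R$ and eigenvectors for the four different characters of $G$. So they freely generate the four eigenspaces of $R$ over $R^G$. By \eqref{eq: twist}, $M_2(R)^G$ is a free $R^G$-module with basis $1,\hat f,\hat h,\hat f\hat h$, and
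\[
\hat f^{\,2}=-f^2,\qquad \hat h^2=-h^2,\qquad \hat f\hat h=-\hat h\hat f .
\]
For $R=K$ this presents $T$ as a quaternion algebra over $K^G=k(E^G)$. For the other choices of $R$ it shows that $\calE|_U$ is the free $\calO_U$-module on a basis of $T$.
\end{proof}

Say that an invertible subsheaf $\calM\subset K$ \emph{has eigengenerators} if $E^G$ is covered by open sets $U$ such that $\calM=f\calO_E$ on $r^{-1}(U)$ for some $G$-eigenvector $f\in K^\times$. Such a sheaf is $G$-stable, and we write $\calM\tw=M_2(r_*\calM)^G\subset T$. The property passes to products, and to $\calM^\sigma$ because $G$ commutes with $\sigma$. The sheaf $\calL$ has it, being generated by $t_a$ on the $G$-stable open set $X_a\neq0$.

\begin{lemma}\label{lem: generator}
Suppose that $\calM$ and $\calN$ have eigengenerators.
\begin{itemize}
\item[(i)] If the eigenvector $f$ generates $\calM$ on $r^{-1}(U)$, then $\hat f$ is a unit of $T$ and $\calM\tw=\hat f\calE=\calE\hat f$ on $U$.
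\item[(ii)] $\calM\tw\calN\tw=(\calM\calN)\tw$ and $(\calM\tw)^{\ttau}=(\calM^\sigma)\tw$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $R=\calO_E(r^{-1}U')$ with $U'\subseteq U$ open. Since $\hat f$ is $f$ times an element of $GL_2(k)$,
\[
M_2(fR)=\hat fM_2(R)=M_2(R)\hat f .
\]
The matrix $\hat f$ is invertible and $G$-invariant, so multiplying by it on either side commutes with taking invariants. This gives (i).

(ii) Near any point of $E^G$, take eigengenerators $f$ for $\calM$ and $h$ for $\calN$. By (i) and \eqref{eq: hat}, there we have
\[
\calM\tw\calN\tw=\hat f\calE\,\hat h\calE=\hat f\hat h\calE=\widehat{fh}\,\calE=(\calM\calN)\tw .
\]
The second formula holds because $\sigma$ commutes with $G$ and $r^{-1}(\tau U)=\sigma(r^{-1}U)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm: main}}]
Part (i) is Lemma \ref{lem: curve}(ii). Part (ii) follows from Lemma \ref{lem: order}, from Lemma \ref{lem: generator}(ii) with $\calM=\calO_E$, and from $r\sigma=\tau r$.

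By Lemma \ref{lem: generator}(i), locally $\calB_1=\calL\tw=w\calE=\calE w$ for a unit $w$ of $T$. So $\calB_1$ is a lattice, locally free of rank 1 over $\calE$ on each side. If $\theta\calB_1\subseteq\calB_1$, then $\theta w\in\calE w$ and hence $\theta\in\calE$. Thus the left order is $\calE$, and by symmetry so is the right order. This proves (iii).

Lemma \ref{lem: generator}(ii) gives $\calB_n=(\calL_n)\tw$ for all $n\geq0$, so
\[
H^0(E^G,\calB_n)=M_2\bigl(H^0(E,\calL_n)\bigr)^G .
\]
Now take $2\times2$ matrices and then $G$-invariants in \eqref{eq: B}. As $z$ is fixed by $G$, we obtain
\[
B\tw=\bigoplus_{n\geq0}M_2\bigl(H^0(E,\calL_n)\bigr)^Gz^n=\bigoplus_{n\geq0}H^0(E^G,\calB_n)z^n
\]
inside $M_2(K[z,z^{-1};\sigma])^G=T[z,z^{-1};\ttau]$.
\end{proof}

The twisted rings in the classification of \cite{AS} come from ample lattices. This condition can also be checked directly.

\begin{corollary}\label{cor: ample}
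The lattice $\calB_1$ is ample. That is, for each coherent sheaf $\calF$ on $E^G$ and all $n\gg0$, the sheaf $\calF\otimes\calB_n$ is globally generated and has vanishing $H^1$.
\end{corollary}
\begin{proof}
Averaging over $G$ makes $\calB_n=M_2(r_*\calL_n)^G$ a direct summand of $(r_*\calL_n)^{4}$. So $H^1(E^G,\calF\otimes\calB_n)$ is a summand of $H^1(E,r^*\calF\otimes\calL_n)^{4}$, which vanishes for $n\gg0$ because $\deg\calL_n=4n$. Applying this to $\calF(-1)$, for a very ample sheaf $\calO(1)$ on $E^G$, shows that $\calF\otimes\calB_n$ is $0$-regular for $n\gg0$. It is therefore globally generated \cite[Lecture 14]{M}.
\end{proof}

\begin{rem}
Two further facts from \cite[\S 5.2]{D} come with no extra effort. In the proof of Lemma \ref{lem: order} the squares of $\hat f$ and $\hat h$ are units, so $\calE$ is a sheaf of Azumaya algebras and hence of maximal orders. Also, the non-zero element $\sum_a\hat t_a\in T$ has determinant $\sum_at_a^2=0$ by \eqref{eq: curve}, so $T\cong M_2(k(E^G))$.
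\end{rem}

\end{document}
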